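\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\cC{\mathcal{C}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\ot{\otimes}
\newcommand\tb{\tilde\beta}
\newcommand\tg{\tilde\gamma}
\newcommand\op{\mathrm{op}}
\newcommand\rev{\mathrm{rev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}
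\allowdisplaybreaks

\begin{document}

\title[Presenting Frobenius Heisenberg categories]{A short proof of the presentation theorem for Frobenius Heisenberg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage defined the Frobenius Heisenberg supercategory $\Heis_{F,k}$ by inverting a matrix of morphisms, and proved that it has an equivalent presentation in terms of cups, caps and bubbles.  We give a short proof of this theorem and of the accompanying list of relations, for every graded Frobenius superalgebra $F$ and every integer $k$.  The dot slide relation is a displacement equation $yt-ty=CD$, and the relations on two strands follow from linear algebra in an additive category.  The remaining relations follow from one formula for moving a strand across a cap, and its counterpart for a cup.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov's Heisenberg category \cite{Kho14} describes induction and restriction for symmetric groups.  It has variants attached to Frobenius superalgebras \cite{CL12,RS17} and to higher levels \cite{MS18}.  Brundan \cite{Bru18} showed that the categories of \cite{Kho14,MS18} can be obtained from a single adjunction by requiring one matrix of morphisms to be invertible.  Savage \cite{Sav19} extended this to a family $\Heis_{F,k}$ that includes all of the above variants.

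The central result about this definition, \cite[Th.~1.2, Th.~1.3]{Sav19}, is that invertibility produces a second adjunction and an explicit diagrammatic presentation.  Its proof, like that of the case $F=\kk$ in \cite{Bru18}, is a long sequence of diagram computations.  Later papers such as \cite{BSW21,BS25} quote the result, and we know of no other proof.  In this paper we prove both theorems directly from the definition and in their original generality.  We do not revisit the applications to earlier categories and to Grothendieck rings in \cite[Th.~1.4, Th.~1.5]{Sav19}.

Let $\kk$ be a commutative ring and let $k\in\Z$.  Let $F$ be a nonnegatively graded Frobenius superalgebra over $\kk$ with homogeneous basis $B$, top degree $\Delta$ and even trace $\tr$.  We write $\bar f$ for the parity of $f$.  The Nakayama automorphism $\psi$ and the left dual basis are defined by $\tr(fg)=(-1)^{\bar f\bar g}\tr(g\psi(f))$ and $\tr(a^\vee b)=\delta_{a,b}$.  \emph{The letters $a,b,e$ are summed over $B$ whenever they occur together with their duals.}  We have $\tr\circ\psi=\tr$ and
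\begin{equation}\label{frob}
 f=\tr(b^\vee f)b=\tr(fb)b^\vee,\qquad
 fb\ot b^\vee=b\ot b^\vee f,\qquad
 (-1)^{\bar b}b^\vee\ot b=\psi^{-1}(b)\ot b^\vee .
\end{equation}
The tensor $b\ot b^\vee$ does not depend on the basis, so it is fixed by $\psi\ot\psi$.  Linear maps from $F$ to an algebra form an associative algebra with unit $\tr$ under the \emph{convolution}
\[
 (\mu\star\nu)(f)=\mu(fb)\nu(b^\vee)=\mu(b)\nu(b^\vee f).
\]

Our conventions for monoidal supercategories are those of \cite{BE17}.  In particular,
\[
 \phi\ot\chi=(\phi\ot\id)(\id\ot\chi)=(-1)^{\bar\phi\bar\chi}(\id\ot\chi)(\phi\ot\id).
\]
We use formulas in place of string diagrams.  Composition is written as juxtaposition and binds more tightly than $\ot$.  A word in $\up,\dn$ denotes both an object and its identity morphism.

\begin{defin}[{\cite[Def.~1.1]{Sav19}}]
The strict $\kk$-linear graded monoidal supercategory $\Heis_{F,k}$ has generating objects $\up,\dn$.  Its generating morphisms are an even \emph{dot} $x\colon\up\to\up$ of degree $\Delta$, even morphisms $s\colon\up\up\to\up\up$, $c\colon\one\to\dn\up$, $d\colon\up\dn\to\one$ of degree zero, and \emph{tokens} $f\colon\up\to\up$ for $f\in F$.  The tokens are required to define a homomorphism of graded superalgebras $F\to\End(\up)$, and
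\begin{gather}
 \begin{gathered}
 s^2=\id,\qquad (s\ot\up)(\up\ot s)(s\ot\up)=(\up\ot s)(s\ot\up)(\up\ot s),\\
 fx=x\psi(f),\qquad s(f\ot\up)=(\up\ot f)s,\qquad s(x\ot\up)-(\up\ot x)s=b\ot b^\vee,
 \end{gathered}\label{wreath}\\
 (d\ot\up)(\up\ot c)=\up,\qquad(\dn\ot d)(c\ot\dn)=\dn.\label{radj}
\end{gather}
(The last relation in \eqref{wreath} is conjugate by $s$ to the one imposed in \cite{Sav19}.)  Finally, put $t=(\dn\up\ot d)(\dn\ot s\ot\dn)(c\ot\up\dn)\colon\up\dn\to\dn\up$.  The \emph{inversion relation} adjoins the entries of a two-sided inverse to
\begin{equation}\label{inv}
 \begin{aligned}
 &\text{the column with entries $t$ and $d(x^rb^\vee\ot\dn)$, for $0\le r<k$, $b\in B$,}&&\text{if }k\ge0,\\
 &\text{the row with entries $t$ and $(\dn\ot x^rb^\vee)c$, for $0\le r<-k$, $b\in B$,}&&\text{if }k\le0.
 \end{aligned}
\end{equation}
\end{defin}

The right mate of $\phi\in\End(\up)$ is $\phi^*=(\dn\ot d)(\dn\ot\phi\ot\dn)(c\ot\dn)$.  We put $y=x^*$ and $s^*=(\dn\dn\ot d)(\dn\ot t\ot\dn)(c\ot\dn\dn)$.  The algebra $Z=\End(\one)$ is supercommutative.  For $z\in Z$, the morphisms $z_L=z\ot\up$ and $z_R=\up\ot z$ supercommute with $\End(\up)$.

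Any even morphisms $c'\colon\one\to\up\dn$ and $d'\colon\dn\up\to\one$ determine a left crossing, left mates, and right and left curls:
\begin{gather*}
 t'=(d'\ot\up\dn)(\dn\ot s\ot\dn)(\dn\up\ot c'),\\
 {}^*\phi=(d'\ot\dn)(\dn\ot\phi\ot\dn)(\dn\ot c'),\qquad
 {}^*s=(d'\ot\dn\dn)(\dn\ot t'\ot\dn)(\dn\dn\ot c'),\\
 \rho(\phi)=\big(\up\ot d(\up\ot\phi^*)\big)(s\ot\dn)(\up\ot c'),\qquad
 \lambda(\phi)=(d'\ot\up)(\dn\ot s)\big((\phi^*\ot\up)c\ot\up\big).
\end{gather*}
They also determine clockwise and counterclockwise \emph{bubbles}, which are maps $F\to Z$.  The token may sit on either side of a bubble, so for $n\ge0$ we put
\begin{align*}
 \beta_n(f)&=d(f\ot y^n)c',&\gamma_n(f)&=d'(y^n\ot f)c,\\
 \tb_n(f)&=d(x^n\ot f^*)c',&\tg_n(f)&=d'(f^*\ot x^n)c.
\end{align*}
Bubbles with negative index are defined by
\begin{equation}\label{det}
 \begin{aligned}
 \tg_{r-k-1}&=\det(\tb_{i-j+k})_{i,j=1}^r&&(r\le k),\\
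 \tb_{r+k-1}&=(-1)^{r+1}\det(\tg_{i-j-k})_{i,j=1}^r&&(r\le-k).
 \end{aligned}
\end{equation}
The determinants are expanded along the first column in the convolution algebra.  They are $\tr$ for $r=0$ and zero for $r<0$.  Writing out the convolutions gives the sums over $b_1,\dots,b_{r-1}$ in \cite{Sav19}.  For $n<0$ we move the token to the other side by the rotation rule in Theorem~\ref{rels}\ref{rot}, that is, $\beta_n=\tb_n\circ\psi^{-k}$ and $\gamma_n=\tg_n\circ\psi^{-k}$.

\begin{theo}[{\cite[Th.~1.2]{Sav19}}]\label{pres}
Exactly one pair of even morphisms $c',d'$ in $\Heis_{F,k}$ satisfies
\begin{gather}
 t't=\id+\sum_{r,n\ge0}(a\ot y^n)c'\,\gamma_{-r-n-2}(a^\vee b)\,d(b^\vee\ot y^r),\label{R1}\\
 tt'=\id+\sum_{r,n\ge0}(-1)^{\bar a\bar b+\bar a+\bar b}(\dn\ot x^rb^\vee)c\,\tb_{-r-n-2}(a^\vee b)\,d'(a^*\ot x^n),\label{R2}\\
 \rho(1)=\delta_{k,0}\up\quad\text{and}\quad\tb_r=-\delta_{r,k-1}\tr\ \ (0\le r<k)\qquad\text{if }k\ge0,\label{R3}\\
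 \lambda(1)=\delta_{k,0}\up\quad\text{and}\quad\tg_r=\delta_{r,-k-1}\tr\ \ (0\le r<-k)\qquad\text{if }k\le0.\label{R4}
\end{gather}
Their degrees are $-k\Delta$ and $k\Delta$.  Adding $c',d'$ to the generators, and replacing the inversion relation by \eqref{R1}--\eqref{R4}, gives another presentation of $\Heis_{F,k}$.
\end{theo}

\begin{theo}[{\cite[Th.~1.3]{Sav19}}]\label{rels}
The following hold in $\Heis_{F,k}$, for all $f,g\in F$.
\begin{enumerate}
\item\label{grass} \emph{Infinite grassmannian relations}: $\tb_r=-\delta_{r,k-1}\tr$ for $r<k$, $\tg_r=\delta_{r,-k-1}\tr$ for $r<-k$, and
\[
 \sum_{m+n=r-2}\tb_m(fb)\tg_n(b^\vee g)=-\delta_{r,0}\tr(fg)\qquad(r\in\Z).
\]
\item\label{ladj} \emph{Left adjunction}: $(\up\ot d')(c'\ot\up)=\up$ and $(d'\ot\dn)(\dn\ot c')=\dn$.
\item\label{rot} \emph{Rotation relations}:
\[
 f^*={}^*(\psi^k(f)),\qquad y={}^*x-\big(\dn\ot\tb_k(\psi^{-1}(b)-b)\big)(b^\vee)^*,\qquad s^*={}^*s.
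\]
\item\label{curl} \emph{Curl relations}: for $r\ge0$,
\[
 \lambda(x^r)=\sum_{n\ge0}\gamma_{r-n-1}(b)_L\,x^nb^\vee,\qquad
 \rho(x^r)=-\sum_{n\ge0}bx^n\,\beta_{r-n-1}(b^\vee)_R.
\]
\item\label{slides} \emph{Bubble slides}: with $w_n(f)=\sum_{m=0}^n(-1)^{\bar f\bar b}\,b\,\psi^{-m}(f)\psi^{-n}(b^\vee)x^n$, for $r\in\Z$,
\begin{align*}
 \beta_r(f)_L&=\beta_r(f)_R-\sum_{n\ge0}w_n(a)\,\beta_{r-n-2}(a^\vee f)_R,\\
 \tg_r(f)_R&=\tg_r(f)_L-\sum_{n\ge0}w_n(a)\,\tg_{r-n-2}(a^\vee f)_L.
\end{align*}
\item\label{braid} \emph{Alternating braid relation}: the morphism
\[
 \Theta=(t'\ot\up)(\dn\ot s)(t\ot\up)-(\up\ot t)(s\ot\dn)(\up\ot t')
\]
is zero if $|k|\le1$.  For $k\ge2$ and for $k\le-2$ it is, respectively,
\begin{gather*}
 \sum_{r,m,n\ge0}\big((a\ot y^r)c'\gamma_{-r-m-n-3}(a^\vee b)\ot\up\big)\,ex^n\,\big(d(e^\vee\ot y^m)\ot b^\vee\big),\\
 \sum_{r,m,n\ge0}(-1)^{\bar a\bar b+\bar a+\bar b+\bar b\bar e}\big(\up\ot(\dn\ot ex^rb^\vee)c\big)\,x^ne^\vee\,\big(\up\ot\tb_{-r-m-n-3}(a^\vee b)d'(a^*\ot x^m)\big).
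\end{gather*}
\end{enumerate}
\end{theo}

The proof has two parts.  First, if tokens are placed on the upward strand and dots on the downward strand, then the two commute, and the dot slide takes the form $yt-ty=CD$.  Proposition~\ref{linalg} inverts such a $t$ in an arbitrary additive category, where there are no super signs and no Nakayama automorphism.  This gives the double crossing, grassmannian and curl relations together.  Second, Lemma~\ref{master} records the error made when a strand is moved across a dotted cap or cup.  The left adjunction, the bubble slides and the alternating braid relation all come from this one lemma.  The passage back to the inversion relation is a triangularity argument that does not evaluate any determinant.

Several ingredients are borrowed.  The definition of $c'$ and $d'$, and the method of testing an identity against the invertible matrix, are due to Brundan \cite{Bru16,Bru18}.  Our Proposition~\ref{zigzag} is a variant of the pitchfork arguments in \cite{Bru18,Sav19}.  Generating functions for dots and bubbles were used in \cite{BSW20} to rewrite the relations, whereas here they are used to derive them.  That inversion preserves a displacement equation is classical \cite{KKM79}, and for $k=0$ our bubble series are, up to sign, the mutually inverse transfer functions of an operator identity in the sense of Sakhnovich \cite{Sak86}.  No result from these sources is assumed below.

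\section{Analysis of the inversion relation}

\subsection{Displacement equations}\label{sec:lin}

Consider morphisms $t\colon M\to N$, $C\colon U\to N$ and $D\colon M\to U$ in an additive category, together with endomorphisms of $M$ and $N$, both called $y$, such that
\begin{equation}\label{disp}
 yt-ty=CD.
\end{equation}
We work with Laurent series in $u^{-1}$.  We write $[\,\cdot\,]_-$ for the part in negative powers of $u$, $\Res$ for the coefficient of $u^{-1}$, and $O(u^n)$ for a series with no power above $u^n$.  With $R=(u-y)^{-1}=\sum_{r\ge0}y^ru^{-r-1}$, equation \eqref{disp} becomes
\begin{equation}\label{res}
 Rt-tR=RCDR.
\end{equation}
Let $T$ be the column $(t,D,Dy,\dots,Dy^{k-1})$ if $k\ge0$, and the row $(t,C,yC,\dots,y^{-k-1}C)$ if $k\le0$.  We call $C'\colon U\to M$ (for $k\ge0$), or $D'\colon N\to U$ (for $k\le0$), \emph{normalized} if
\begin{align*}
 tC'&=\delta_{k,0}C,&Dy^rC'&=-\delta_{r,k-1}\quad(0\le r<k),\\
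 \text{respectively}\quad D't&=\delta_{k,0}D,&D'y^rC&=\delta_{r,-k-1}\quad(0\le r<-k).
\end{align*}
The statements of this subsection are invariant under passing to the opposite category and substituting
\[
 (k,C,D,C',D',\beta,\gamma)\mapsto(-k,D,-C,D',-C',-\gamma,-\beta).
\]
We therefore prove them only for $k\ge0$.

\begin{lem}\label{tri}
\leavevmode
\begin{enumerate}
\item Let $k\ge0$, let $C'$ be normalized, and put $\beta=DRC'-\delta_{k,0}$.  Then $tRC'=-RC\beta$, and $ty^rC'=\delta_{r,k}C$ for $0\le r\le k$.  If $t$ has a right inverse, so does $T$.
\item Let $k\le0$, let $D'$ be normalized, and put $\gamma=D'RC+\delta_{k,0}$.  Then $D'Rt=\gamma DR$, and $D'y^rt=\delta_{r,-k}D$ for $0\le r\le-k$.  If $t$ has a left inverse, so does $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Compose \eqref{res} with $C'$ to get $tRC'=-RC\beta$.  As $\beta=-u^{-k}+O(u^{-k-1})$, the leading term of this series is $Cu^{-k-1}$, which gives the second claim.  If $tv=1$, then
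\[
 T\circ(v,C',yC',\dots,y^{k-1}C')=\begin{pmatrix}1&0\\ *&H\end{pmatrix},\qquad H=(Dy^{i+j}C')_{i,j=0}^{k-1}.
\]
The matrix $H$ is $-1$ on its antidiagonal and zero above it.  So the product is invertible.
\end{proof}

Now suppose that $T$ is invertible, and let $t^\dagger\colon N\to M$ be the first entry of $T^{-1}$.  If $k\ge0$, there is a unique normalized $C'$, and we put $D'=Dy^kt^\dagger$.  If $k\le0$, there is a unique normalized $D'$, and we put $C'=t^\dagger y^{-k}C$.  The two recipes agree for $k=0$.  From $TT^{-1}=1$ and $T^{-1}T=1$ we have
\begin{equation}\label{dagger}
 tt^\dagger=1,\quad DRt^\dagger=O(u^{-k-1})\quad(k\ge0),\qquad
 t^\dagger t=1,\quad t^\dagger RC=O(u^{k-1})\quad(k\le0).
\end{equation}

\begin{prop}\label{linalg}
There are series $\beta=-u^{-k}+O(u^{-k-1})$ and $\gamma=u^k+O(u^{k-1})$ over $\End(U)$ such that $\beta\gamma=\gamma\beta=-1$ and
\begin{align}
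 t^\dagger t&=1+\Res(RC'\gamma DR),&tt^\dagger&=1+\Res(RC\beta D'R),\label{L1}\\
 DRC'&=[\beta]_-,&D'RC&=[\gamma]_-,\label{L2}\\
 tRC'&=-[RC\beta]_-,&D'Rt&=[\gamma DR]_-.\label{L3}
\end{align}
Moreover,
\begin{equation}\label{L4}
 t^\dagger y-yt^\dagger=C'D'.
\end{equation}
\end{prop}

\begin{proof}
Take $\beta$ as in Lemma~\ref{tri} and put $\gamma=-\beta^{-1}$.  The first identities in \eqref{L2} and \eqref{L3} are then known.  The second one in \eqref{L1} holds because $RC\beta D'R=O(u^{-2})$.  Put $G=RC'\gamma$.  Since $Dy^rRC'=[u^r\beta]_-$ for all $r\ge0$, we have
\[
 tG=RC,\qquad Dy^rG=-u^r+\delta_{r,k}\gamma\quad(0\le r\le k).
\]
So $\Res(GDR)$ is killed by $t$, and is sent to $-Dy^r$ by $Dy^r$ for $r<k$.  The same is true of $t^\dagger t-1$.  As $T$ is invertible, the first identity in \eqref{L1} follows.

Let $p=\sum_jp_ju^j=\gamma-[\gamma]_-$.  Applying $Dy^k$ to the identity just proved gives
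\[
 D't=\Res(\gamma DR)=\sum_jp_jDy^j .
\]
Now $p\beta=-1-[\gamma]_-\beta$, so $[p\beta]_-=-[\gamma]_-\beta$.  Hence $D'RC=D'tG=[p\beta]_-\gamma=[\gamma]_-$.  By \eqref{res},
\[
 D'Rt=D'tR+D'RCDR=[pDR]_-+[\gamma]_-DR=[\gamma DR]_-.
\]
Finally, both sides of \eqref{L4} are sent to $\delta_{k,0}CD'$ by $t$, and to $-\delta_{r,k-1}D'$ by $Dy^r$ for $r<k$.
\end{proof}

\subsection{Left cups and caps}\label{sec:cups}

Let $\cC$ be a strict graded monoidal supercategory containing $\up,\dn,x,s,c,d$ and tokens that satisfy \eqref{wreath} and \eqref{radj}.  The right adjunction gives
\begin{gather}
 (\phi^*\ot\up)c=(\dn\ot\phi)c,\qquad d(\up\ot\phi^*)=d(\phi\ot\dn),\qquad(\phi\chi)^*=(-1)^{\bar\phi\bar\chi}\chi^*\phi^*,\label{mates}\\
 (t\ot\up)(\up\ot c)=(\dn\ot s)(c\ot\up),\qquad(d\ot\up)(\up\ot t)=(\up\ot d)(s\ot\dn).\label{fork}
\end{gather}
Attach $c$ and $d$ to the last two relations of \eqref{wreath}, as in the definition of $t$.  We find that tokens on either strand pass through $t$, and that
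\begin{equation}\label{ydisp}
 (y\ot\up)t-t(\up\ot y)=(\dn\ot b)c\,d(b^\vee\ot\dn).
\end{equation}

We apply \S\ref{sec:lin} to the category of objects with an action of $F$ in the additive envelope of $\cC$, regarded as an ordinary $\kk$-linear category.  Let $M=\up\dn$ and $N=\dn\up$, with $F$ acting on the upward strand and $y$ on the downward strand.  Let $U=\one^{\oplus B}$, with $f$ acting by the matrix $(\tr(a^\vee fb))_{a,b\in B}$.  By \eqref{frob}:
\begin{itemize}
\item the $F$-linear maps $U\to V$ are the rows $(b\phi)_{b\in B}$, for $\phi\colon\one\to V$;
\item the $F$-linear maps $V\to U$ are the columns $(\chi b^\vee)_{b\in B}$, for $\chi\colon V\to\one$;
\item the $F$-linear endomorphisms of $U$ are the matrices $(\mu(a^\vee b))_{a,b\in B}$, for linear maps $\mu\colon F\to Z$, and their composition is convolution.
\end{itemize}
Let $C$ and $D$ correspond to $c$ and $d$.  Then \eqref{ydisp} is \eqref{disp}.  The matrix $T$ is \eqref{inv}, up to a change of basis in each $Fx^r$.

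Let $c',d'$ be any even morphisms, corresponding to $C',D'$.  By \eqref{fork} and the interchange law,
\begin{align}
 \rho(\phi)&=(d\ot\up)\big(\up\ot t(\up\ot\phi^*)c'\big),&\lambda(\phi)&=\big(d'(\phi^*\ot\up)t\ot\up\big)(\up\ot c),\label{curls}\\
 d(\up\ot\phi^*)t'&=d'(\dn\ot\rho(\phi)),&t'(\phi^*\ot\up)c&=(\lambda(\phi)\ot\dn)c'.\label{tcurl}
\end{align}
By \eqref{curls} and adjunction, $\rho(1)=\delta_{k,0}\up$ is equivalent to $tc'=\delta_{k,0}c$, and $\lambda(1)=\delta_{k,0}\up$ is equivalent to $d't=\delta_{k,0}d$.  Also $\beta_r=\tb_r\circ\psi^{-r}$ and $\gamma_r=\tg_r\circ\psi^r$ for $r\ge0$, by \eqref{mates}.  Thus
\begin{equation}\label{norm}
 \text{\eqref{R3} says that $C'$ is normalized, and \eqref{R4} says that $D'$ is normalized.}
\end{equation}
When these conditions hold, Lemma~\ref{tri} and \eqref{curls} give, respectively,
\begin{equation}\label{small}
 \rho(x^rf)=\delta_{r,k}f\quad(0\le r\le k),\qquad\lambda(fx^r)=\delta_{r,-k}f\quad(0\le r\le-k).
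\end{equation}

\emph{For the rest of this section, assume that $T$ is invertible, and let $c',d'$ be the morphisms constructed in \S\ref{sec:lin}.}  We call them the \emph{standard pair}.  They are determined by \eqref{R3}, \eqref{R4} and
\begin{equation}\label{std}
 d'=d(x^k\ot\dn)t^\dagger\quad(k\ge0),\qquad c'=t^\dagger(\dn\ot x^{-k})c\quad(k\le0).
\end{equation}
The equations that determine $t^\dagger,c',d'$ are homogeneous and have unique solutions.  So these morphisms are even, of degrees $0$, $-k\Delta$ and $k\Delta$.

Write $\beta=\sum_n\beta_nu^{-n-1}$ and $\gamma=\sum_n\gamma_nu^{-n-1}$ for the series of Proposition~\ref{linalg}.  By \eqref{L2}, the coefficients with $n\ge0$ are the bubbles of the introduction.  Lemma~\ref{bubbles} will show the same for $n<0$.  Put $X=(u-x)^{-1}$ and $Y=(u-y)^{-1}$, and define the dotted cups and caps
\[
 c_f=(Y\ot f)c=(\dn\ot fX)c,\qquad d_f=d(f\ot Y)=d(Xf\ot\dn).
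\]
In components, \eqref{L3} reads
\begin{equation}\label{L3c}
 tR(f\ot\dn)c'=-[c_a\,\beta(a^\vee f)]_-,\qquad d'(\dn\ot f)Rt=[\gamma(fa)\,d_{a^\vee}]_-.
\end{equation}
The truncation has no effect in the first formula if $k\ge0$, and none in the second if $k\le0$.

\subsection{Mirror symmetry}

Let $\cC^\rev$ be $\cC$ with the tensor product $\phi\ot^\rev\chi=(-1)^{\bar\phi\bar\chi}\chi\ot\phi$.  The opposite superalgebra $F^\op$ is Frobenius with trace $\tr$ and Nakayama automorphism $\psi^{-1}$.  In it, the left dual of the basis $\{b^\vee\}$ is $\{(-1)^{\bar b}b\}$.

\begin{lem}\label{mirror}
The data $(\dn,\up,y,s^*,f^*,c,d)$ in $\cC^\rev$ satisfy the defining relations of $\Heis_{F^\op,k}$.  They have the same $t$, the same $t^\dagger$ and the same standard pair as the original data.
\end{lem}

\begin{proof}
Taking right mates reverses composition and turns $\ot$ into $\ot^\rev$.  Apply it to \eqref{wreath}, and conjugate the last two relations by $s^*$.  The result is \eqref{wreath} for $F^\op$.  The two relations in \eqref{radj} are interchanged, and the new $t$ is $(d\ot\dn\up)(\up\ot s^*\ot\up)(\up\dn\ot c)=t$.  By \eqref{mates}, the other entries of \eqref{inv} change only by a change of basis in each $Fx^r$.  So the matrix is still invertible, with the same $t^\dagger$.  The normalization conditions and \eqref{std} are unchanged, by \eqref{mates} and $\tr\circ\psi=\tr$.
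\end{proof}

Every identity that we prove therefore has a \emph{mirror image}.  We write $\tb,\tg$ for the mirror images of the series $\beta,\gamma$.  Their coefficients with $n\ge0$ are the bubbles $\tb_n,\tg_n$.  Since $t^\dagger$ is $F$-linear, the mirror image shows that it commutes with tokens on both strands.  If $\mu,\nu$ are even maps whose values supercommute, then their convolution over $F^\op$ is
\begin{equation}\label{opconv}
 f\mapsto(-1)^{\bar b+\bar b\bar f}\mu(b^\vee)\nu(fb)=(\nu\star\mu)(f).
\end{equation}
In particular, $\tb\star\tg=\tg\star\tb=-\tr$.

\subsection{Sliding a strand}

For a word $V$, define $\sigma_V\colon\up V\to V\up$ by $\sigma_\one=\up$, $\sigma_\up=s$, $\sigma_\dn=t$ and $\sigma_{VV'}=(V\ot\sigma_{V'})(\sigma_V\ot V')$.  Say that an even morphism $\phi\colon V\to V'$ \emph{slides} if
\[
 (\phi\ot\up)\sigma_V=\sigma_{V'}(\up\ot\phi).
\]
This property is preserved by composition and tensor product.  The morphism $s$ slides by the braid relation, and $c,d$ slide by \eqref{fork} and $s^2=\id$.  Hence $t$ slides.  Dotted caps and cups slide up to the following error terms.

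\begin{lem}\label{master}
For $f\in F$,
\begin{align}
 (d_f\ot\up)\sigma_{\up\dn}&=\up\ot d_f+bX\,(d\ot\up)\big(b^\vee\ot tR(f\ot\dn)\big),\label{M1}\\
 \sigma_{\dn\up}(\up\ot c_f)&=c_f\ot\up-\big((\dn\ot f)Rt\ot b\big)(\up\ot c)\,Xb^\vee.\label{M2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{fork}, the left sides are $(\up\ot d)\big(s(Xf\ot\up)s\ot\dn\big)$ and $\big(\dn\ot s(\up\ot fX)s\big)(c\ot\up)$.  The last relation in \eqref{wreath} says that $s(X\ot\up)-(\up\ot X)s=bX\ot Xb^\vee$.  Therefore
\begin{align*}
 s(Xf\ot\up)s&=\up\ot Xf+(bX\ot X)s(b^\vee\ot f),\\
 s(\up\ot fX)s&=fX\ot\up-(f\ot b)s(X\ot Xb^\vee).
\end{align*}
Substitute these expressions.  In each second term, move the factor $X$ that lies between $s$ and $d$ (respectively $c$) around the cap (respectively cup), and apply \eqref{fork} again.
\end{proof}

\begin{prop}\label{zigzag}
If $k\ge0$ then $c'$ slides, and if $k\le0$ then $d'$ slides.  For all $k$, the left adjunction relations of Theorem~\ref{rels}\ref{ladj} hold and $t'=t^\dagger$.
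\end{prop}

\begin{proof}
Suppose $k\ge0$.  We compare $c'\ot\up$ and $\sigma_{\up\dn}(\up\ot c')$ by applying the entries of $T\ot\up$.  They agree after applying $t\ot\up$, because $t$ and $tc'=\delta_{k,0}c$ slide.  Applying $d_f\ot\up$ gives $(d_fc')_L$ and, by \eqref{M1} and \eqref{L3c}, $(d_fc')_R+O(u^{-k-2})$.  The coefficients of $u^{-1},\dots,u^{-k}$ agree, since those of $d_fc'$ are scalars.  So $c'$ slides.

By \eqref{L3c} we have $d't=\sum_{r=0}^k\gamma_{-r-1}(b)\,d(x^rb^\vee\ot\dn)$, with $\gamma_{-k-1}=\tr$.  Sliding $c'$ and using \eqref{small}, we get
\[
 (\up\ot d')(c'\ot\up)=(\up\ot d't)(s\ot\dn)(\up\ot c')=\sum_{r=0}^k\gamma_{-r-1}(b)_R\,\rho(x^rb^\vee)=\up.
\]
The other adjunction relation is the mirror image of this one.  Sliding $c'$ once more,
\[
 tt'=(d'\ot\dn\up)\big(\dn\ot\sigma_{\up\dn}(\up\ot c')\big)=(d'\ot\dn\up)(\dn\ot c'\ot\up)=\id.
\]
The other entries of $T$ kill $t'$, by \eqref{tcurl} and \eqref{small}.  Hence $t'=t^\dagger$.

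Now suppose $k\le0$.  The morphisms $\up\ot d'$ and $(d'\ot\up)\sigma_{\dn\up}$ agree on $\up\ot t$, because $t$ and $d't=\delta_{k,0}d$ slide.  On $\up\ot c_f$ they give $(d'c_f)_R$ and, by \eqref{M2} and \eqref{L3c}, $(d'c_f)_L+O(u^{k-2})$.  So they agree on all entries of $\up\ot T$, and $d'$ slides.  Using \eqref{L3c} and \eqref{small} as before,
\[
 (\up\ot d')(c'\ot\up)=(d'\ot\up)(\dn\ot s)(tc'\ot\up)=-\sum_{r=0}^{-k}\lambda(bx^r)\,\beta_{-r-1}(b^\vee)_L=\up,
\]
and we also have the mirror image.  Finally, $t't=\big((d'\ot\up)\sigma_{\dn\up}\ot\dn\big)(\up\dn\ot c')=\id$, while $t'$ kills the other entries of $T$ by \eqref{tcurl} and \eqref{small}.  Hence $t'=t^\dagger$.
\end{proof}

\subsection{Negatively dotted bubbles}

By the left adjunction, ${}^*\phi$ is characterized by either of the equations
\begin{equation}\label{lmates}
 d'({}^*\phi\ot\up)=d'(\dn\ot\phi),\qquad(\up\ot{}^*\phi)c'=(\phi\ot\dn)c'.
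\end{equation}

\begin{lem}\label{bubbles}
We have $f^*={}^*(\psi^k(f))$ for $f\in F$.  The series $\beta,\gamma,\tb,\tg$ satisfy $\tb=\beta\circ\psi^k$, $\tg=\gamma\circ\psi^k$ and \eqref{det}.  So all their coefficients are the bubbles defined in the introduction.
\end{lem}

\begin{proof}
Tokens pass through $t^\dagger$, and $fx^r=x^r\psi^r(f)$.  So \eqref{std} gives $d'(f^*\ot\up)=d'(\dn\ot\psi^k(f))$ if $k\ge0$, and $(\up\ot f^*)c'=(\psi^k(f)\ot\dn)c'$ if $k\le0$.  The first claim follows from \eqref{lmates}.

Consequently $\tb_n=\beta_n\circ\psi^k$ and $\tg_n=\gamma_n\circ\psi^k$ for $n\ge0$.  If $k\ge0$, the remaining terms of $\beta$ and of $\tb$ are just $-\delta_{k,0}\tr$, so $\tb=\beta\circ\psi^k$.  Precomposition with $\psi^k$ is an automorphism of the convolution algebra, so taking inverses gives $\tg=\gamma\circ\psi^k$.  For $k\le0$, exchange the roles of $\beta$ and $\gamma$.

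In any ring, let $h_0=-1$ and $h_n=0$ for $n<0$, and put $g_r=\det(h_{i-j+1})_{i,j=1}^r$, with $g_0=1$.  Expansion along the first column gives $g_r=\sum_{n=1}^rh_ng_{r-n}$.  Thus $\sum_{r\ge0}g_ru^{-r}$ is the inverse of $1-\sum_{n\ge1}h_nu^{-n}$.  Applying this in both directions to the mutually inverse series $-u^k\tb$ and $u^{-k}\tg$ gives \eqref{det}.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{pres}}

We first check that the standard pair in $\Heis_{F,k}$ satisfies the relations.  Relations \eqref{R3} and \eqref{R4} hold by \eqref{norm}.  By Proposition~\ref{zigzag} and Lemma~\ref{bubbles}, the identities \eqref{L1} read
\[
 t't=\id+\Res\big((a\ot Y)c'\,\gamma(a^\vee b)\,d_{b^\vee}\big),\qquad
 tt'=\id+\Res\big(c_b\,\beta(b^\vee a)\,d'(Y\ot a^\vee)\big).
\]
The first is \eqref{R1}.  Take the mirror image of the second.  This replaces $b,b^\vee,a,a^\vee$ by $b^\vee,(-1)^{\bar b}b,a^\vee,(-1)^{\bar a}a$, and the product of $b$ and $a^\vee$ in $F^\op$ is $(-1)^{\bar a\bar b}a^\vee b$.  We obtain
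\begin{equation}\label{R2u}
 tt'=\id+\Res\big((-1)^{\bar a\bar b+\bar a+\bar b}(\dn\ot Xb^\vee)c\,\tb(a^\vee b)\,d'(a^*\ot X)\big),
\end{equation}
which is \eqref{R2}.

Conversely, let $\cC$ be as at the start of \S\ref{sec:cups}, with $T$ not assumed invertible.  Let $c',d'$ be even morphisms satisfying \eqref{R1}--\eqref{R4}.  We claim that \emph{$T$ is invertible and $c',d'$ is the standard pair}.

Suppose $k\ge0$.  The sum in \eqref{R2} vanishes, so $tt'=\id$.  As $C'$ is normalized, the argument of Lemma~\ref{tri}, applied in the additive envelope of $\cC$, shows that $T$ has a right inverse.  In \eqref{R1} only terms with $r<k$ occur, so that relation exhibits a left inverse of $T$ with first entry $t'$.  Hence $T$ is invertible and $t'=t^\dagger$.  The morphism $c'$ is standard because it is normalized.  The morphism $d'$ is standard because, by \eqref{tcurl} and \eqref{small},
\[
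 d(x^k\ot\dn)t^\dagger=d'(\dn\ot\rho(x^k))=d'.
\]
If $k\le0$, then \eqref{R1} and Lemma~\ref{tri} give a left inverse of $T$, and \eqref{R2} gives a right inverse with first entry $t'$.  Now $d'$ is normalized, and $t^\dagger(\dn\ot x^{-k})c=(\lambda(x^{-k})\ot\dn)c'=c'$.  This proves the claim.  Note that the values of the negatively dotted bubbles played no role here, apart from the vanishing for $r<0$ in \eqref{det}.

Taking $\cC=\Heis_{F,k}$ in the claim gives uniqueness.  Next let $\cC$ be the supercategory given by the second presentation.  The first paragraph provides a monoidal functor $\cC\to\Heis_{F,k}$, and the claim provides one in the other direction.  Both composites fix $x,s,c,d$ and the tokens.  So they fix the entries of $T^{-1}$, and hence the standard pair.  The two functors are therefore mutually inverse.\qed

\subsection{Proof of Theorem~\ref{rels}}

Part \ref{grass} consists of the leading terms of $\tb$ and $\tg$, together with the identity $\tb\star\tg=-\tr$ evaluated at $fg$.  Part \ref{ladj} is in Proposition~\ref{zigzag}.  Substituting \eqref{L3c} into \eqref{curls} gives
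\[
 \lambda(X)=[\gamma(b)_LXb^\vee]_-,\qquad\rho(X)=-[bX\beta(b^\vee)_R]_-,
\]
which is \ref{curl}.

\subsubsection*{Bubble slides}
Put $W(f)=(-1)^{\bar f\bar b}bXfXb^\vee=\sum_{n\ge0}w_n(f)u^{-n-2}$.  If $k\ge0$, compose \eqref{M1} with $\up\ot c'$.  Since $c'$ slides, \eqref{L3c} gives
\[
 \beta(f)_L-\beta(f)_R=-bX(d\ot\up)\big(b^\vee\ot c_a\beta(a^\vee f)\big)=-W(a)\,\beta(a^\vee f)_R.
\]
If $k\le0$, compose \eqref{M2} with $d'\ot\up$.  Since $d'$ slides,
\[
 \gamma(f)_L-\gamma(f)_R=\big(\gamma(fa)d_{a^\vee}\ot b\big)(\up\ot c)Xb^\vee=\gamma(fa)_L\,W(a^\vee).
\]
These two identities say that
\begin{equation}\label{S}
 \beta_L=(\tr-W)\star\beta_R,\qquad\gamma_R=\gamma_L\star(\tr-W).
\end{equation}
They are equivalent, because $\gamma=-\beta^{-1}$.  So both hold for all $k$.  The first is the first relation in \ref{slides}.

The mirror image of $W(f)$ is
\[
 (-1)^{\bar f\bar b+\bar b}(b^\vee)^*Yf^*Yb^*=W(f)^*.
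\]
By \eqref{opconv}, the mirror image of the second identity in \eqref{S} is therefore $\tg\ot\dn=(\tr-W^*)\star(\dn\ot\tg)$.  Since $(z_R)^*=z\ot\dn$ and $(z_L)^*=\dn\ot z$, this is the right mate of $\tg_R=(\tr-W)\star\tg_L$.  That is the second relation in \ref{slides}.

\subsubsection*{Rotation relations}
Tokens were treated in Lemma~\ref{bubbles}.  The mirror image of $t^\dagger=t'$ shows that $t'=(\up\dn\ot d')(\up\ot s^*\ot\up)(c'\ot\dn\up)$.  Substituting this into the definition of ${}^*s$ and using \ref{ladj} gives ${}^*s=s^*$.

For the dot, put $\theta=\psi^{-1}-\id$.  Identity \eqref{L4} and its mirror image are
\begin{align*}
 t'(y\ot\up)-(\up\ot y)t'&=(b\ot\dn)c'd'(\dn\ot b^\vee),\\
 t'(\dn\ot x)-(x\ot\dn)t'&=(-1)^{\bar b}(\up\ot(b^\vee)^*)c'd'(b^*\ot\up)=(\psi^{-1}(b)\ot\dn)c'd'(\dn\ot b^\vee),
\end{align*}
where the last step uses token rotation and \eqref{frob}.  Subtracting,
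\[
 t'(\dn\ot x-y\ot\up)-(x\ot\dn-\up\ot y)t'=(\theta(b)\ot\dn)c'd'(\dn\ot b^\vee).
\]
Compose on the left with $d(x^k\ot\dn)$ if $k\ge0$, and on the right with $(\dn\ot x^{-k})c$ if $k\le0$.  In each case one term on the left side vanishes.  By \eqref{std} and \eqref{lmates}, we get
\[
 {}^*x-y={}^*\big(\beta_k(\theta(b))_R\,b^\vee\big)\quad(k\ge0),\qquad
 {}^*x-y=-{}^*\big(\theta(b)\,\gamma_{-k}(b^\vee)_L\big)\quad(k\le0).
\]
We have $\beta_k(f)_R=\beta_k(f)_L$ by \ref{slides}, and $\gamma_{-k}=\beta_k$ since $\beta\star\gamma=-\tr$.  Also $\theta(b)\ot b^\vee=-(-1)^{\bar b}b^\vee\ot\theta(b)$ by \eqref{frob}.  So in both cases
\[
 {}^*x-y={}^*\big(\beta_k(\theta(b))_L\,b^\vee\big)=\big(\dn\ot\beta_k(\theta(b))\big)\,{}^*(b^\vee).
\]
Replacing the basis $B$ by $\psi^k(B)$ and using Lemma~\ref{bubbles} completes the proof of \ref{rot}.

\subsubsection*{Alternating braid relation}
The morphism $\Theta=(t'\ot\up)\sigma_{\dn\up}-\sigma_{\up\dn}(\up\ot t')$ measures the failure of $t'$ to slide.

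Suppose $k\ge0$.  Since $t$ slides and $tt'=\id$, we have $(t\ot\up)\Theta=0$.  So \eqref{R1} gives
\[
 \Theta=-\Res\big((a\ot Y)c'\gamma(a^\vee b)\ot\up\big)(d_{b^\vee}\ot\up)\Theta.
\]
The first factor is $O(u^{k-1})$, so we only need $(d_{b^\vee}\ot\up)\Theta$ modulo $O(u^{-k-1})$.  To this order, $d_{b^\vee}t'\equiv0$ and $tRt'\equiv R$, by \eqref{dagger} and \eqref{res}.  Hence \eqref{M1} gives
\[
 (d_{b^\vee}\ot\up)\Theta\equiv-eX(d\ot\up)\big(e^\vee\ot tRt'(\dn\ot b^\vee)\big)\equiv-eX(d_{e^\vee}\ot b^\vee).
\]
Taking the residue yields the first sum in \ref{braid}.  It vanishes for $k\le1$, since $\gamma_n=0$ for $n<-k-1$.

Suppose $k\le0$.  Now $\Theta(\up\ot t)=0$, so \eqref{R2u} gives
\[
 \Theta=-\Res\,(-1)^{\bar a\bar b+\bar a+\bar b}\,\Theta\big(\up\ot(\dn\ot Xb^\vee)c\big)\big(\up\ot\tb(a^\vee b)d'(a^*\ot X)\big).
\]
The last factor is $O(u^{-k-1})$, so we may compute the rest modulo $O(u^{k-1})$.  To this order, $t'c_1\equiv0$ and $t'Rt\equiv R$.  Hence \eqref{M2} gives $\Theta(\up\ot c_1)\equiv-(\up\ot c_e)Xe^\vee$.  Tokens on the downward strand commute with $\Theta$, and $(\dn\ot Xb^\vee)c=((b^\vee)^*\ot\up)c_1$.  Therefore
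\[
 \Theta\big(\up\ot(\dn\ot Xb^\vee)c\big)\equiv-(-1)^{\bar b\bar e}\big(\up\ot(\dn\ot eXb^\vee)c\big)Xe^\vee.
\]
Taking the residue yields the second sum in \ref{braid}, which vanishes for $k\ge-1$.\qed

\end{document}
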